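\documentclass{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true, urlcolor=blue, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Exact Excision from One Partial Isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bice proved that, for every pure state $\phi$ and projection $Q$ of a C*-algebra of real rank zero, some projection $P$ satisfies $\phi(P)=1$ and $PQP=\phi(Q)P$. We give a short proof, in which $P$ is written down from a single partial isometry. We also give direct proofs of his strong form of Kadison's transitivity theorem, his projection calculus and his spectrum preserving lifting theorem. Finally, we show that strong transitivity does not characterize real rank zero.
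\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

A pure state can be read off by compressing the algebra until its elements look like scalars. This is the excision theorem of Akemann, Anderson and Pedersen (\cite{AAP} Proposition 2.2), and in real rank zero the compressions can be made by projections (see \cite{NBrown} Lemma 2.3). In general there is a small error. Bice discovered that in real rank zero the error can be removed when the element being compressed is itself a projection $Q$. That is, given a pure state $\phi$, there is a projection $P$ with
\begin{equation}\label{goal}
\phi(P)=1\qquad\textrm{and}\qquad PQP=\phi(Q)P.
\end{equation}
This is \cite{Bice} Theorem 6.2, the principal application of the projection calculus developed there, and it is the theorem we are mainly concerned with.

The proof in \cite{Bice}, which is the only one we know of, begins with a sequence of approximately excising projections. The projection calculus corrects each of them so that the second equation in (\ref{goal}) holds, at the expense of the first. The corrected projections are then recursively spliced into a Cauchy sequence, using continuity estimates for support projections and joins. (Exact excision also appears in \cite{Gould} Corollary 2.9, even on separable subalgebras, but under a saturation hypothesis on the state.)

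To see why the approximations can be avoided, consider $M_2$. If $\phi$ is the state given by the unit vector $(\sqrt\lambda,\sqrt{1-\lambda})$, then (\ref{goal}) holds with
\[Q=\begin{pmatrix}1&0\\0&0\end{pmatrix}\qquad\textrm{and}\qquad P=\begin{pmatrix}\lambda&\sqrt{\lambda(1-\lambda)}\\\sqrt{\lambda(1-\lambda)}&1-\lambda\end{pmatrix},\]
the familiar model for two projections from \cite{Halmos} and \cite{Pedersen1968}. To use this formula in another algebra we need only an off-diagonal matrix unit. It should be a partial isometry from a part of $Q$ to a part of $1-Q$ which links the two components of the vector representing $\phi$. Kadison's transitivity theorem provides an operator linking them, and one application of the definition of real rank zero turns it into a partial isometry. That is the entire proof. Both ingredients already underlie the original argument, as the excision theorem of \cite{AAP} itself rests on transitivity.

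\subsection{Outline}

In \S\ref{pre} we state the two ingredients and construct the partial isometry. Exact excision is proved at the start of \S\ref{exc}, so a reader who wants only the main theorem needs just Lemma \ref{link} and Theorem \ref{main}. The same lemma then gives the strong transitivity theorems of \cite{Bice}.

The next two sections are independent of these results and simplify the other main constructions of \cite{Bice}. In \S\ref{calc} we derive the projection calculus from polar decompositions, allowing an operator in place of a function. In \S\ref{lift} this lets us prove the lifting theorem by treating all spectral gaps at once. In \S\ref{beyond} we determine exactly when (\ref{goal}) can be solved for $0<\phi(Q)<1$, and answer \cite{Bice} Question 6.7 in the negative. No result of \cite{Bice} is used in any proof.

\section{Preliminaries}\label{pre}

Throughout, $A$ is a C*-algebra, not necessarily unital or separable, $\widetilde A$ is its unitization and $\mathcal P(A)$ is its set of projections. We write $Q^\perp=1-Q\in\widetilde A$. When a representation $\pi$ has been fixed, we extend it to $\widetilde A$ and abbreviate $\pi(T)x$ to $Tx$.

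\subsection{Real Rank Zero}

The spectral projection of a self-adjoint $S\in A$ for a Borel set $I$ is denoted by $\chi_I(S)$. It is taken in $A^{**}$, to which representations and homomorphisms extend normally. We work with the same definition as \cite{Bice} Definition 5.1. For its equivalence with the original one in \cite{BP}, see \cite{LBrown}.

\begin{dfn}\label{rr0}
We say $A$ has \emph{real rank zero} if, whenever $S\in A$ is self-adjoint and $0<s<t$, some $E\in\mathcal P(A)$ satisfies\footnote{It makes no difference if this is only required in one faithful representation. Applying it there to $s'\in(s,t)$ and $t$ gives $E(S-t)_+=(S-t)_+$ and $g(S)E=E$, for any continuous $g$ which is $0$ on $(-\infty,s]$ and $1$ on $[s',\infty)$. These identities in $A$ imply the inequalities in $A^{**}$.}
\[\chi_{(t,\infty)}(S)\leq E\leq\chi_{(s,\infty)}(S).\]
\end{dfn}

\subsection{Transitivity}

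We use the classical transitivity theorem in the following form (see \cite{Dixmier} 2.8.3). The main theorem needs only the self-adjoint part, with $n=1$.

\begin{thm}[Kadison, Glimm--Kadison]\label{KT}
Let $\pi=\pi_1\oplus\ldots\oplus\pi_n$, where the $\pi_k$ are pairwise inequivalent irreducible representations of $A$ on Hilbert spaces $H_k$. Let $X\in\bigoplus\mathcal B(H_k)$ and let $L\subseteq\bigoplus H_k$ be a finite dimensional subspace. If $X$ is self-adjoint then $\pi(S)|_L=X|_L$ for some self-adjoint $S\in A$. If $X$ is unitary then $\pi(Z)|_L=X|_L$ for some unitary $Z\in\widetilde A$.
\end{thm}

\subsection{Partial Isometries}

Cutting an operator down by a projection on which it is bounded below, and then taking the polar part, is a standard way to produce partial isometries. It is used to lift them in the proof of \cite{Bice} Theorem 5.5, for example. We apply it to an operator obtained from transitivity.

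\begin{lem}\label{link}
Let $A$ have real rank zero and fix an irreducible representation of $A$. If $Q,R\in\mathcal P(\widetilde A)$ and $x,y$ are unit vectors with $Qx=x$ and $Ry=y$, then $Ux=y$ for some partial isometry $U\in RAQ$.
\end{lem}

\begin{proof}
Applying Theorem \ref{KT} to the real and imaginary parts of the rank one operator $\langle\,\cdot\,,x\rangle y$, with $L=\mathrm{span}\{x,y\}$, we get $T\in A$ with $Tx=y$ and $T^*y=x$. Replacing $T$ by $RTQ$ preserves these equations, so assume $T\in RAQ$. Then $S=T^*T\in QAQ$ fixes $x$. Take $E\in\mathcal P(A)$ with
\[\chi_{(2/3,\infty)}(S)\leq E\leq\chi_{(1/3,\infty)}(S).\]
The first inequality gives $Ex=x$. The second gives $E\leq3S$, so $E\leq Q$ and $ESE\geq\frac13E$. Thus $ESE$ is invertible in $EAE$ and, as it fixes $x$, so does $C=(ESE)^{-1/2}\in EAE$. Now $U=TC\in RAQ$ satisfies $U^*U=CSC=E$ and $Ux=y$.
\end{proof}

As $\|Ux\|=\|x\|$, any such partial isometry also satisfies $U^*Ux=x$, i.e.\ $U^*y=x$.

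\section{Exact Excision and Strong Transitivity}\label{exc}

We can now carry out the $2\times2$ computation of the introduction inside $A$.

\begin{thm}[\cite{Bice} Theorem 6.2]\label{main}
Let $A$ have real rank zero. For every pure state $\phi$ on $A$ and every $Q\in\mathcal P(A)$, some $P\in\mathcal P(A)$ satisfies $\phi(P)=1$ and $PQP=\phi(Q)P$.
\end{thm}

\begin{proof}
Work in the irreducible GNS representation of $\phi$, with cyclic unit vector $v$, and set $\lambda=\phi(Q)=\|Qv\|^2$. If $\lambda=1$, take $P=Q$. If $\lambda=0$, Lemma \ref{link} gives a partial isometry $U\in Q^\perp AQ^\perp$ fixing $v$, and we take $P=U^*U$.

Otherwise $v=\sqrt\lambda\,x+\sqrt{1-\lambda}\,y$, for unit vectors $x=Qx$ and $y=Q^\perp y$. Lemma \ref{link} gives a partial isometry $U\in Q^\perp AQ$ with $Ux=y$. Set
\[E=U^*U,\qquad W=\sqrt\lambda\,E+\sqrt{1-\lambda}\,U\qquad\textrm{and}\qquad P=WW^*.\]
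Since $E\leq Q$, $QU=0$ and $Ex=x$, we have
\[W^*W=E,\qquad Wx=v\qquad\textrm{and}\qquad W^*QW=\lambda E.\]
By the first equation $W$ is a partial isometry, so $P$ is a projection. By the second $Pv=v$, so $\phi(P)=1$. By the third $PQP=W(\lambda E)W^*=\lambda P$.
\end{proof}

In \cite{Bice}, strong transitivity is obtained by running the excision proof repeatedly with side conditions. It can instead be read off from Lemma \ref{link}.

\begin{cor}[\cite{Bice} Corollaries 6.5 and 6.6]\label{strong}
Let $A$ have real rank zero, let $\pi_1,\ldots,\pi_n$ be pairwise inequivalent irreducible representations of $A$, and let $K_k$ be a finite dimensional subspace of the space of $\pi_k$, for each $k$. Then $T\mapsto\bigoplus\pi_k(T)|_{K_k}$ maps some C*-subalgebra of $A$ isomorphically onto $\bigoplus\mathcal B(K_k)$.
\end{cor}

\begin{proof}
Work in $\bigoplus\pi_k$, and list orthonormal bases of all the $K_k$ together as $e_1,\ldots,e_N$. Theorem \ref{KT} gives self-adjoint $S\in A$ with $Se_j=je_j$ for all $j$. For $j=1,\ldots,N+1$, take $R_j\in\mathcal P(A)$ with
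\[\chi_{(j-1/3,\infty)}(S)\leq R_j\leq\chi_{(j-2/3,\infty)}(S).\]
These decrease, so the $Q_j=R_j-R_{j+1}$ are mutually orthogonal projections, and $Q_je_l=\delta_{jl}e_l$.

Consider one non-zero $K_k$, whose basis we may relabel as $e_1,\ldots,e_d$. Starting from $E_0=Q_1$, use Lemma \ref{link} to choose, for $j=1,\ldots,d$, a partial isometry $U_j\in Q_jAE_{j-1}$ with $U_je_1=e_j$, and set $E_j=U_j^*U_j$. At each step $E_j\leq E_{j-1}$ and $E_je_1=e_1$. So the $V_j=U_jE_d$ satisfy
\[V_i^*V_j=\delta_{ij}E_d,\qquad V_ie_1=e_i\qquad\textrm{and}\qquad V_j^*e_l=\delta_{jl}e_1\qquad(i,j\leq d,\ l\leq N).\]
Hence the $V_iV_j^*\in Q_iAQ_j$ are matrix units, which act on $K_k$ as its standard matrix units and vanish on the other given subspaces. The systems obtained for different $k$ are orthogonal, because the $Q_j$ are, and together they span the required subalgebra.
\end{proof}

\section{The Projection Calculus for Operators}\label{calc}

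Take projections $Q$ and $R$ in any C*-algebra $A$ and put $S=RQR$. The projection calculus of \cite{Bice} \S3 moves $R$ by rescaling its components $QR$ and $Q^\perp R$ with functions of $S$. We keep this idea, but express it through the polar decompositions
\[QR=US^{1/2}\qquad\textrm{and}\qquad Q^\perp R=V(R-S)^{1/2}\]
in $A^{**}$. Here $U=QU$, $V=Q^\perp V$, $U^*U=\chi_{(0,1]}(S)$ and $V^*V=R-\chi_{\{1\}}(S)$. It then becomes clear that $S$ may be replaced by an operator which does not commute with it.

\begin{prp}\label{W}
If $T\in A$ satisfies $\chi_{\{1\}}(S)\leq T\leq\chi_{(0,1]}(S)$ then
\[W=UT^{1/2}+V(R-T)^{1/2}\]
lies in $A$, with $W^*W=R$ and $W^*QW=T$. Moreover, $\pi(W)=\pi(R)$ for every homomorphism $\pi$ on $A$ with $\pi(T)=\pi(S)$.
\end{prp}

\begin{proof}
That $W\in A$ follows from a standard argument. As $U^*UT^{1/2}=T^{1/2}$, we have $S^{1/m}T^{1/2}\rightarrow T^{1/2}$ weak* in $A^{**}$, and hence weakly in $A$. The norm closed subspace $\overline{S^{1/2}A}$ contains this sequence and is weakly closed, so it contains $T^{1/2}$. Thus $UT^{1/2}\in\overline{QRA}\subseteq A$. Since $0\leq R-T\leq V^*V$, the same reasoning gives $V(R-T)^{1/2}\in A$.

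Now $QW=UT^{1/2}$ and $Q^\perp W=V(R-T)^{1/2}$, so $W^*QW=T$ and $W^*Q^\perp W=R-T$. Lastly, if $\pi(T)=\pi(S)$ then $\pi(W)=\pi(US^{1/2}+V(R-S)^{1/2})=\pi(R)$.
\end{proof}

To recover the original calculus, let $f:\sigma(S)\rightarrow[0,1]$ be continuous, fixing $0$ and $1$ whenever they lie in $\sigma(S)$, and take $T=f(S)$. Then $P=WW^*$ is Murray-von Neumann equivalent to $R$ and
\[QPQ=Uf(S)U^*=f(USU^*)=f(QRQ).\]
The formula for $W$ is visibly continuous in $f$, uniformly in $Q$ and $R$. It is also continuous in $Q$ and $R$, for $f$ defined on $[0,1]$ and fixing both endpoints. Indeed, $\sqrt{f(s)}$ and $\sqrt{1-f(s)}$ are then uniform limits of functions $\sqrt s\,g(s)$ and $\sqrt{1-s}\,h(s)$ with $g$ and $h$ polynomials, so $W$ is a limit of the $QRg(S)+Q^\perp Rh(S)$, uniformly in $Q$ and $R$.

\section{Lifting}\label{lift}

When a pair of projections is lifted from a quotient, the spectrum of their product may grow. The proof in \cite{Bice} removes the excess one gap at a time, changing the projection and restoring orthogonality relations at each stage. With Proposition \ref{W} we need only correct the single self-adjoint operator $RQR$, and the corrections for different gaps can simply be added.

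\begin{thm}[\cite{Bice} Theorem 5.3]
Let $A$ have real rank zero and let $\pi:A\rightarrow B$ be a surjective homomorphism. Given $Q\in\mathcal P(A)$, every projection $p\neq1$ in $B$ lifts to some $P\in\mathcal P(A)$ with $\sigma(PQ)=\sigma(p\pi(Q))$.
\end{thm}

\begin{proof}
Applying Definition \ref{rr0} to a self-adjoint lift of $p$, with $s=1/3$ and $t=2/3$, gives $R\in\mathcal P(A)$ with $\pi(R)=p$. Put $S=RQR$ and $\Sigma=\sigma(p\pi(Q))$. As $p\neq1$, we have $0\in\Sigma=\sigma(\pi(S))\subseteq[0,1]$.

Let $(s_n,t_n)$ be the components of $(0,1)\setminus\Sigma$ and set $F_n=\chi_{(s_n,t_n)}(S)$, so $\pi(F_n)=0$. Applying Definition \ref{rr0} at two points of $(s_n,t_n)$ gives $E_n\in\mathcal P(A)$ of the form $\chi_{[t_n,1]}(S)+G_n$, where $G_n\leq F_n$ is a projection in $A^{**}$. Define
\begin{align*}
D_n&=s_n(F_n-G_n)+t_nG_n-SF_n\\
&=(t_n-s_n)E_n-(S-s_n)_++(S-t_n)_+.
\end{align*}
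The second expression shows that $D_n\in A$. The first is a difference of two operators between $s_nF_n$ and $t_nF_n$, so $\|D_n\|\leq t_n-s_n$ and $\pi(D_n)=0$. As $\sum(t_n-s_n)\leq1$, we may set $T=S+\sum D_n\in A$, and $\pi(T)=\pi(S)$. In $A^{**}$ we have the orthogonal sum
\[T=S\chi_{\Sigma\cup\{1\}}(S)+\sum_n\big(s_n(F_n-G_n)+t_nG_n\big).\]
All the $s_n$ and $t_n$ lie in the closed set $\Sigma\cup\{1\}$, so this set contains $\sigma(T)$. As each $F_n\leq\chi_{(0,1)}(S)$, the sum also shows that $\chi_{\{1\}}(S)\leq T\leq\chi_{(0,1]}(S)$. With $W$ from Proposition \ref{W}, the projection $P=WW^*$ therefore lifts $p$, and
\[\sigma(PQ)\subseteq\sigma(W^*QW)\cup\{0\}=\sigma(T)\cup\{0\}\subseteq\Sigma\cup\{1\}.\]
If $1\notin\Sigma$ then $1$ is isolated in $\Sigma\cup\{1\}$, so $G=\chi_{\{1\}}(PQP)\leq P$ lies in $A$ and $\pi(G)=0$. In this case replace $P$ by $P-G$, which removes $1$ from the spectrum because $(P-G)Q(P-G)=PQP-G$. Either way $\sigma(PQ)\subseteq\Sigma$. The reverse inclusion holds because $\pi$ cannot enlarge spectra.
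\end{proof}

\section{Beyond Real Rank Zero}\label{beyond}

Real rank zero entered the proof of Theorem \ref{main} only to supply one partial isometry. Such a partial isometry is in fact necessary, and any one which survives in the GNS representation will do.

\begin{prp}
Let $\phi$ be a pure state on any C*-algebra $A$, with GNS representation $\pi$, and let $Q\in\mathcal P(A)$ satisfy $0<\phi(Q)<1$. Then (\ref{goal}) has a solution $P\in\mathcal P(A)$ if and only if $\pi(V)\neq0$ for some partial isometry $V\in Q^\perp AQ$.
\end{prp}

\begin{proof}
Let $\lambda$, $x$ and $y$ be as in the proof of Theorem \ref{main}. Given $P$, set $V=Q^\perp PQ/\sqrt{\lambda(1-\lambda)}$. Then $V^*V=QPQ/\lambda$ is a projection, and $PV^*VP=\lambda P$ shows that $\pi(V)\neq0$.

Given $V$, take a unit vector $x'=V^*Vx'$ and put $y'=Vx'$. The space $L=\mathrm{span}\{x,x'\}\oplus\mathrm{span}\{y,y'\}$ carries a self-adjoint operator $X$, preserving both summands, with $e^{iX}x'=x$ and $e^{iX}y'=y$. By Theorem \ref{KT}, some self-adjoint $S\in A$ agrees with $X$ on $L$, and then so does $S'=QSQ+Q^\perp SQ^\perp$. Thus $U=e^{iS'}Ve^{-iS'}\in Q^\perp AQ$ is a partial isometry with $Ux=y$, and the proof of Theorem \ref{main} applies.
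\end{proof}

For example, suppose $A$ is simple and unital with property (SP), meaning that each non-zero hereditary C*-subalgebra contains a non-zero projection. If $0<\phi(Q)<1$ then, by irreducibility, there is $T\in Q^\perp AQ$ of norm $1$. Any non-zero projection $E$ in the hereditary subalgebra generated by $(T^*T-\frac12)_+$ gives a suitable $V=T(ET^*TE)^{-1/2}$. If $\phi(Q)$ is $1$ or $0$, we take $P=Q$ or $P=Q^\perp$. So Theorem \ref{main} holds for all such $A$, including the algebras of real rank one in \cite{Goodearl}. This should be compared with a remark of R\o rdam, recorded in \cite{Bice} \S6, that (SP) suffices for the version of the theorem in which no state is prescribed.

Lastly, \cite{Bice} Question 6.7 asks whether the conclusion of Corollary \ref{strong} forces real rank zero. A similar conjugation shows that it does not.

\begin{prp}
Let $D$ be the CAR algebra. Then $A=C([0,1],D)$ satisfies the conclusion of Corollary \ref{strong} but does not have real rank zero.
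\end{prp}

\begin{proof}
Applied to $S(r)=r1$ with $0<s<t<1$, Definition \ref{rr0} would give a norm continuous path of projections from $0$ to $1$, which is impossible.

Now take $\pi_k$ and $K_k\neq0$ as in Corollary \ref{strong}. Embed $\bigoplus\mathcal B(K_k)$, not necessarily unitally, in some $M_{2^m}\subseteq D$, and regard $D$ as the constant functions in $A$. Call the image $B$ and its matrix units $F^k_{ij}$. As $D$ is simple and contains the unit of $A$, each $\pi_k$ is faithful on $D$, so there is a unit vector $w_k$ in the range of $\pi_k(F^k_{11})$. The vectors $\pi_k(F^k_{i1})w_k$ are orthonormal and span a space $L_k$ with $\dim L_k=\dim K_k$, and $B$ has the required property for $L_1,\ldots,L_n$. Theorem \ref{KT} gives a unitary $Z$ with $\pi_k(Z)L_k=K_k$ for all $k$, so $ZBZ^*$ has the required property for $K_1,\ldots,K_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of C*-algebras}, Canad. J. Math. 38 (1986), 1239--1260.

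\bibitem{Bice} T. Bice, \emph{The projection calculus}, arXiv:1203.3845 (2012).

\bibitem{LBrown} L. G. Brown, \emph{Interpolation by projections in C*-algebras of real rank zero}, J. Operator Theory 26 (1991), 383--387.

\bibitem{BP} L. G. Brown and G. K. Pedersen, \emph{C*-algebras of real rank zero}, J. Funct. Anal. 99 (1991), 131--149.

\bibitem{NBrown} N. P. Brown, \emph{Excision and a theorem of Popa}, arXiv:math/0305166 (2003).

\bibitem{Dixmier} J. Dixmier, \emph{C*-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{Goodearl} K. R. Goodearl, \emph{Notes on a class of simple C*-algebras with real rank zero}, Publ. Mat. 36 (1992), 637--654.

\bibitem{Gould} M. Gould, \emph{An infinite transitivity theorem}, arXiv:2512.07549 (2025).

\bibitem{Halmos} P. R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. 144 (1969), 381--389.

\bibitem{Pedersen1968} G. K. Pedersen, \emph{Measure theory for C*-algebras II}, Math. Scand. 22 (1968), 63--74.

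\end{thebibliography}

\end{document}
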